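# Prescribed best approximations beyond Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combettes and Reyes characterized the finite families of closed subspaces of a Hilbert space from which best approximations can be prescribed arbitrarily: they are the independent families with closed sum. We prove this theorem for the nonlinear metric projections of a class of Banach spaces that contains Hilbert spaces and, for $1<p<\infty$, the spaces $\ell^p$ and the Bergman, Fock and Paley–Wiener spaces. In these examples we obtain a norm bound with optimal exponent. We also determine exactly which Lebesgue spaces satisfy the theorem. It holds in $L^p(\mu)$, $1<p<\infty$, if and only if $p=2$ or $\mu$ is purely atomic. In all other cases both implications fail.

## 1. Introduction

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$. For a closed subspace $U$, put
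$$N(U)=\{x\in X:\ \|x\|\le\|x-u\|\text{ for all }u\in U\}.$$
Thus $u\in U$ is a best approximation to $x$ from $U$ exactly when $x-u\in N(U)$.

Let $U_1,\dots,U_m$ be closed subspaces and $(u_i)\in\prod U_i$. A *solution* for $(u_i)$ is a point $x$ with $x-u_i\in N(U_i)$ for all $i$. Following [4], the family has the *inverse best approximation property* (IBAP) if every tuple has a solution.

Let $\gamma$ be the least constant $\ge1$ such that
$$\sum_i\|z_i\|\le\gamma\Big\|\sum_i z_i\Big\|\qquad(z_i\in U_i),$$
with $\gamma=\infty$ if there is none. By the open mapping theorem, $\gamma<\infty$ if and only if the subspaces are linearly independent and their sum is closed.

### Previous results

For Hilbert spaces, Combettes and Reyes [4, Theorem 2.8] gave nine conditions equivalent to the IBAP. Feshchenko ([5], [6, Theorem 3.1]) added others, including the symmetric form
$$\text{IBAP}\iff U_1,\dots,U_m\text{ are independent and }U_1+\dots+U_m\text{ is closed}.\tag{CR}$$
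Later work treats convex sets (Roble and Vallejo; see the account in [10]) and proximity operators (Roble [10]). All of these results concern Hilbert spaces. To my knowledge, no characterization of the IBAP was known outside that setting.

In a Hilbert space, (CR) is a statement of linear duality: the map sending $x$ to its tuple of best approximations is the adjoint of $(z_i)\mapsto\sum z_i$. In other spaces this map is generally nonlinear, and the sets $N(U_i)$ need not be convex.

### New results

Throughout, $1<p<\infty$ and $q=p/(p-1)$. A space has *property $(m_p)$* of Kalton and Werner [8] if
$$\|a+y_n\|^p-\|y_n\|^p\to\|a\|^p\quad\text{for every }a\in X\text{ and every weakly null sequence }(y_n).$$
Hilbert spaces have $(m_2)$. By the Brezis–Lieb lemma [1], $(m_p)$ holds in every closed subspace of $L^p(\mu)$ whose weakly null sequences tend to zero almost everywhere. This covers $\ell^p(I)$ and the Bergman, Fock and Paley–Wiener spaces of exponent $p$, since their point evaluations are continuous. All these spaces are uniformly convex and uniformly smooth.

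**Theorem 1.** *Let $X$ be uniformly convex and uniformly smooth, with property $(m_p)$. Let $U_1,\dots,U_m$ be closed subspaces with metric projections $P_i$, and put $V_i=\overline{U_{i+1}+\dots+U_m}$. The following are equivalent.*

1. *The family has the IBAP.*
2. *For every $i<m$ and $u\in U_i$ there is $x$ with $P_ix=u$ and $P_jx=0$ for all $j>i$.*
3. *$N(U_i)+N(V_i)=X$ for every $i<m$.*
4. *The subspaces are independent and their sum is closed.*
5. *$\bigcap_i(a_i+N(U_i))\ne\varnothing$ for all $a_1,\dots,a_m\in X$.*

*If these conditions hold, the intersection in (5) contains a point*
$$x\in U_1+\dots+U_m\quad\text{with}\quad\|x\|\le K\max_i\|a_i\|,$$
*where $K$ depends only on $X$ and $\gamma$. If $X$ is also a subspace of some $L^p(\mu)$, one can take*
$$K=C_p\,\gamma^{\max\{1,\,1/(p-1)\}},\tag{1.1}$$
*and this exponent is optimal for every $p$.*

*If the subspaces are independent but their sum is not closed, the tuples that have a solution form a meagre subset of $\prod U_i$.*

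In a Hilbert space $N(U)=U^\perp$, and (1)–(4) amount to conditions (i), (ii), (iv) and (vi) of [4, Theorem 2.8].

The next theorem shows that $(m_p)$ cannot be omitted from either implication of (CR).

**Theorem 2.** *Let $\mu$ be $\sigma$-finite. If $p=2$ or $\mu$ is purely atomic, then (CR) holds for all finite families in $L^p(\mu)$. Otherwise $L^p(\mu)$ contains:*

- *(a) an independent pair of closed subspaces that has the IBAP and a nonclosed sum;*
- *(b) an independent pair of closed subspaces that has a closed sum and fails the IBAP.*

*For $p\ne2$, both $L^p[0,1]$ and $\ell^2\oplus_p\ell^2$ contain a complementary pair of closed subspaces that fails the IBAP.*

Letting $p\to2$ in the last example shows that (CR) fails for uniformly convex, uniformly smooth norms on $\ell^2$ that are arbitrarily close to the Hilbert norm.

The third theorem describes what remains true without $(m_p)$. Its first two parts apply to every $L^p(\mu)$.

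**Theorem 3.** *In (a) and (b), let $X$ be uniformly convex and uniformly smooth.*

- *(a) We have $\gamma<\infty$ if and only if there is $K$ with the following property. For all finite-dimensional $E_i\subset U_i$ and all $u_i\in E_i$, some $x$ with $\|x\|\le K\max\|u_i\|$ has best approximation $u_i$ from $E_i$ for every $i$.*
- *(b) If at most one $U_i$ is infinite-dimensional, the IBAP is equivalent to independence.*
- *(c) A real Banach space in which (CR) holds for all finite families is smooth and strictly convex. In finite dimensions the converse is true.*

The existence proof uses Brouwer's theorem and Galerkin approximation, standard tools from the theory of monotone operators. It also uses weak sequential continuity of the duality map, which is classical for $\ell^p$ [2] and fails in $L^p[0,1]$ for $p\neq2$ [9]. Theorem 2(b) rests on a map without fixed points, in the spirit of Kakutani's example [7].

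## 2. Duality maps and finite-dimensional solvability

Duals and adjoints are taken over the reals. On $L^p$ the pairing is $\langle g,f\rangle=\operatorname{Re}\int g\bar f\,d\mu$.

For smooth $X$, let $J:X\to X^*$ be the Gâteaux derivative of $\|\cdot\|^p/p$. On $L^p$ we have $Jf=\varphi(f)$, where $\varphi(t)=|t|^{p-2}t$ and $\varphi(0)=0$. The inverse of $\varphi$ is $\psi(t)=|t|^{q-2}t$. We use the following standard facts about smooth spaces [3, 11].

- **(J1)** $J$ is odd, positively homogeneous of degree $p-1$, and norm-to-weak\* continuous. It satisfies $\langle Jx,x\rangle=\|x\|^p$ and $\|Jx\|=\|x\|^{p-1}$. Moreover, $x\in N(U)$ if and only if $Jx$ vanishes on $U$.
- **(J2)** If $X$ is uniformly smooth, $J$ is uniformly norm-continuous on bounded sets.
- **(J3)** Always $\langle Jx-Jy,x-y\rangle\ge0$. If $X$ is uniformly convex, $(x_n)$ and $(y_n)$ are bounded, and $\langle Jx_n-Jy_n,x_n-y_n\rangle\to0$, then $x_n-y_n\to0$.

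A uniformly convex space is reflexive, and its metric projections onto closed subspaces are single-valued and continuous.

**Lemma 4.** *Let $X$ be smooth, and let $E_1,\dots,E_m,V$ be independent closed subspaces. Suppose that the $E_i$ are finite-dimensional and that $V$ has a single-valued continuous metric projection $P_V$ (we allow $V=\{0\}$). Then for all $a_i\in X$ there is $x\in V+\sum E_i$ with $x\in N(V)$ and $x-a_i\in N(E_i)$ for all $i$.*

*Proof.* Put $E=\sum E_i$ and $Q=I-P_V$. We may assume $E\neq\{0\}$. By independence, we can define $F_t:E\to E^*$ for $t\geq 0$ by
$$\Big\langle F_ty,\sum_i z_i\Big\rangle=\sum_i\langle J(Qy-ta_i),z_i\rangle\qquad(z_i\in E_i).$$
This is jointly continuous in $(t,y)$. Since $JQy$ vanishes on $V$,
$$\langle F_0y,y\rangle=\langle JQy,Qy\rangle=\|Qy\|^p>0\qquad(0\ne y\in E).$$

Fix a Euclidean norm on $E$. By compactness there is $t>0$ such that $\langle F_ty,y\rangle>0$ on its unit sphere. Brouwer's theorem then gives $y$ with $F_ty=0$. By (J1), the point $x=Qy/t$ has the required properties. ∎

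**Lemma 5.** *Let $X$ be uniformly smooth and $\gamma<\infty$. There is $K=K(X,\gamma)$ such that, for all finite-dimensional $E_i\subset U_i$ and all $a_i\in X$, some $x\in\sum E_i$ satisfies*
$$x-a_i\in N(E_i)\ \text{ for all }i,\qquad\|x\|\le K\max_i\|a_i\|.$$
*For subspaces of $L^p(\mu)$ one can take $K$ as in (1.1).*

*Proof.* By (J2), choose $\delta>0$ such that $\|Jy-J(y-b)\|\le1/(2\gamma)$ whenever $\|y\|=1$ and $\|b\|\le\delta$. Take $x=\sum z_i$, with $z_i\in E_i$, from Lemma 4 with $V=\{0\}$.

Suppose that $\max\|a_i\|<\delta\|x\|$. After rescaling we may assume $\|x\|=1$. Then
$$1=\langle Jx,x\rangle=\sum_i\langle Jx-J(x-a_i),z_i\rangle\le\frac1{2\gamma}\sum_i\|z_i\|\le\frac12,$$
a contradiction. So $K=1/\delta$ works.

For the last assertion, use the scalar inequalities
$$|\varphi(s)-\varphi(t)|\le c\begin{cases}|s-t|^{p-1},&p\le2,\\ (|s|+|t|)^{p-2}|s-t|,&p\ge2,\end{cases}$$
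where $c$ depends only on $p$. With Hölder's inequality they give $c_p\ge1$ such that $\|Jy-J(y-b)\|\le c_p\|b\|^{\min\{1,p-1\}}$ for $\|y\|=1$ and $\|b\|\le1$. We may therefore take $\delta=(2c_p\gamma)^{-\max\{1,1/(p-1)\}}$. ∎

We shall also use the following identity. If $\langle J(x-u_i),u_i\rangle=0$ for every $i$, then
$$\sum_i\langle Jx-J(x-u_i),u_i\rangle=\Big\langle Jx,\sum_i u_i\Big\rangle.\tag{2.1}$$
All terms on the left are nonnegative. In a smooth uniformly convex space, (J3) therefore shows that a nonzero tuple with $\sum u_i=0$ has no solution. For Hilbert spaces this is [4, Proposition 2.2].

### Proof of Theorem 3

(a) One implication is Lemma 5. For the other, suppose that $K$ exists and $\gamma=\infty$. Choose $w_i^n\in U_i$ with
$$\sum_i\|w_i^n\|=1,\qquad\sum_iw_i^n\to0.\tag{2.2}$$
Apply the hypothesis with $E_i=\operatorname{span}\{w_i^n\}$ and $u_i=w_i^n$ to get a bounded sequence $(x_n)$. By (2.1) and (J3), $w_i^n\to0$ for every $i$. This contradicts (2.2).

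(b) Independence is necessary by (2.1). Conversely, we may assume that $U_1,\dots,U_{m-1}$ are finite-dimensional. Apply Lemma 4 to these subspaces, with $V=U_m$ and $a_i=u_i-u_m$. Adding $u_m$ to the resulting point gives a solution.

(c) Suppose that $X$ is not strictly convex. There are $y$ and $v\ne0$ with $\|y+sv\|=1$ for $|s|\le1$. By convexity, $y+sv\in N(\mathbb Rv)$ for these $s$. Hence $ty$ is a solution for $(s_1v,s_2v)$ whenever $t>\max|s_i|$. The dependent pair $(\mathbb Rv,\mathbb Rv)$ thus has the IBAP.

Suppose next that $X$ is strictly convex but not smooth. Some unit vector $y$ has two distinct norming functionals $f,g$. They are linearly independent, so there is $v\in\ker g\setminus\ker f$. Then $X=\ker f\oplus\mathbb Rv$. By strict convexity,
$$N(\ker f)=\{x:|f(x)|=\|x\|\}=\mathbb Ry,$$
and $\mathbb Ry\subset N(\mathbb Rv)$ because $g(v)=0$. Since best approximations are unique, $(0,v)$ has no solution.

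Finally, a smooth and strictly convex finite-dimensional space is uniformly smooth and uniformly convex, so (b) gives the converse. ∎

## 3. Proof of Theorem 1

In this section $X$ satisfies the hypotheses of Theorem 1.

**Lemma 6.** *If $a\in X$ and $(y_n)$, $(w_n)$ are weakly null, then*
$$J(a+y_n)\rightharpoonup Ja,\tag{3.1}$$
$$\langle J(a+y_n)-Jy_n,w_n\rangle\to0.\tag{3.2}$$

*Proof.* Put $d_t(y,w)=(\|y+tw\|^p-\|y\|^p)/(pt)$. By (J2), $d_t(y,w)\to\langle Jy,w\rangle$ as $t\downarrow0$, uniformly for $y,w$ in bounded sets. For fixed $t>0$ and $w\in X$, property $(m_p)$ gives
$$d_t(a+y_n,w)\to d_t(a,w),\qquad d_t(a+y_n,w_n)-d_t(y_n,w_n)\to0.$$
For the second limit, apply $(m_p)$ to both $(y_n)$ and $(y_n+tw_n)$. Now let $t\downarrow0$. ∎

Let $D_R\subset\prod U_i$ be the set of tuples that have a solution of norm at most $R$. This set is norm-closed. Indeed, let $u^n\to u$, with solutions $x_n$ of norm at most $R$. A subsequence of $(x_n)$ converges weakly to some $x$ with $\|x\|\le R$. By (3.1), $J(x-u_i)$ vanishes on $U_i$ for each $i$, so $u\in D_R$.

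**Lemma 7.** *Suppose that the $U_i$ are independent and $\gamma=\infty$. There is an index $k$ such that, for every $R$, every tuple can be moved outside $D_R$ by an arbitrarily small change of its $k$th coordinate alone. If $m=2$, one can take $k=1$.*

*Proof.* Choose $w_i^n$ as in (2.2). Pass to a subsequence along which each $w_i^n$ converges weakly and each $\|w_i^n\|$ converges. The weak limits lie in the respective $U_i$ and sum to zero, so they all vanish. Choose $k$ with $\lim\|w_k^n\|>0$. If $m=2$, both limits equal $1/2$, so $k=1$ is allowed.

Fix a tuple $(u_i)$ and $\delta>0$, and replace $u_k$ by $u_k+\delta w_k^n$. Suppose that for every $n$ the new tuple has a solution $x_n$ with $\|x_n\|\le R$. Passing to a subsequence, write $x_n=x+y_n$ with $y_n\rightharpoonup0$.

For $i\ne k$, (3.2) gives
$$0=\langle J(x-u_i+y_n),w_i^n\rangle=\langle Jy_n,w_i^n\rangle+o(1).$$
Since $\sum_iw_i^n\to0$ and $(Jy_n)$ is bounded, it follows that $\langle Jy_n,w_k^n\rangle\to0$. For the index $k$, (3.2) gives
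$$0=\langle J(x-u_k+y_n-\delta w_k^n),w_k^n\rangle=\langle J(y_n-\delta w_k^n),w_k^n\rangle+o(1).$$
Hence $\langle Jy_n-J(y_n-\delta w_k^n),\delta w_k^n\rangle\to0$. By (J3), $w_k^n\to0$, contrary to the choice of $k$. ∎

Under the hypotheses of Lemma 7, each closed set $D_R$ has empty interior. This proves the meagreness assertion. For the equivalences, note that (J1) gives
$$N(V_i)=\bigcap_{j>i}N(U_j).\tag{3.3}$$

**(4) ⇒ (5), with the norm bound.** Take $K$ from Lemma 5. For each tuple $\mathbf E=(E_i)$ of finite-dimensional subspaces $E_i\subset U_i$, put
$$S(\mathbf E)=\Big\{x\in\sum U_i:\ \|x\|\le K\max\|a_i\|,\ \ x-a_i\in N(E_i)\text{ for all }i\Big\}.$$
This set is nonempty by Lemma 5. It is bounded, and it is weakly sequentially closed by (3.1) and the closedness of $\sum U_i$. By reflexivity and the Eberlein–Šmulian theorem, it is weakly compact.

The sets $S(\mathbf E)$ decrease as the $E_i$ increase, so they have the finite intersection property. If $x$ lies in all of them, then $J(x-a_i)$ vanishes on all of $U_i$ for each $i$.

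**(5) ⇒ (1) ⇒ (2)** is immediate.

**(5) ⇒ (3).** Given $y\in X$, take $a_i=y$ and $a_j=0$ for $j\ne i$. The resulting point $x$ satisfies $y-x\in N(U_i)$, and $x\in N(V_i)$ by (3.3).

**(3) ⇒ (2).** Write $u=y+x$ with $y\in N(U_i)$ and $x\in N(V_i)$. Then $P_ix=u$, and $P_jx=0$ for $j>i$.

**(2) ⇒ (4).** Fix $i<m$ and consider the pair $(U_i,V_i)$. By (3.3), every tuple $(u,0)$ has a solution for this pair. If $u\in U_i\cap V_i$ and $x$ is such a solution, then $\langle Jx-J(x-u),u\rangle=0$, so $u=0$. The pair is therefore independent.

Suppose that $U_i+V_i$ is not closed, and define $D_R$ for this pair. The closed sets $\{u\in U_i:(u,0)\in D_R\}$, $R\in\mathbb N$, cover $U_i$. By Lemma 7 they have empty interior, which contradicts Baire's theorem.

Thus $U_i+V_i$ is a closed direct sum for every $i<m$. Since $V_{m-1}=U_m$, downward induction gives (4).

**Optimality of the exponent.** Work in $\mathbb K^2$ with the $\ell^p$ norm. Let $U_i=\mathbb Kv_i$ and prescribe $(v_1,0)$. In both cases below, $\gamma$ is of order $1/\varepsilon$ as $\varepsilon\downarrow0$.

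- Let $v_1=(1,0)$ and $v_2=(1,\varepsilon)$. A solution has the form $(1,t)$ with $1+\varepsilon\varphi(t)=0$. Hence $|t|=\varepsilon^{-1/(p-1)}$.
- Let $v_1=(1,1)$ and $v_2=(1,1+\varepsilon)$. A solution has the form $(1+t,1-t)$ with $1+t=\kappa(t-1)$, where $\kappa=(1+\varepsilon)^{1/(p-1)}$. Hence $t=(\kappa+1)/(\kappa-1)\sim2(p-1)/\varepsilon$.

So the exponent in (1.1) cannot be smaller than $1/(p-1)$ or than $1$. ∎

## 4. Proof of Theorem 2

If $p=2$ or $\mu$ is purely atomic, then $L^p(\mu)$ is isometric to some $\ell^p(I)$, and Theorem 1 applies.

Assume from now on that $p\ne2$ and that $(\Omega,\mu)$ is not purely atomic. Choose disjoint atomless sets $\Omega_1,\Omega_2$ of finite positive measure. Multiplying $\mu$ by a constant, assume $\mu(\Omega_1)=1$, and write $\mathbb E$ for integration over $\Omega_1$. Then
$$L^p(\mu)=Y\oplus_pZ,\qquad Y=L^p(\Omega_1),\quad Z=L^p(\Omega\setminus\Omega_1),$$
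and $J(y,z)=(Jy,Jz)$.

Since $\Omega_1$ is atomless, it carries an independent sequence of standard Gaussian variables, together with a uniform variable $\tau$ independent of that sequence. In the complex case we use circular Gaussians with second absolute moment $1$. Let $\mathcal F$ be the $\sigma$-algebra generated by the Gaussian sequence.

Let $H=L^2(0,1)$, with inner product $(\cdot\mid\cdot)$ linear in the first variable. Mapping an orthonormal basis of $H$ to the Gaussian sequence defines a linear map $W:H\to Y$ with the following properties:

- $Wf$ has the law of $\|f\|\xi$, where $\xi$ is a standard Gaussian;
- $Wf$ and $Wg$ are independent when $(f\mid g)=0$.

In particular, $\Gamma=W(H)$ is a closed subspace of $Y$ isomorphic to $\ell^2$, and the $L^1$ and $L^p$ norms are proportional on it. The same construction on $\Omega_2$ shows that $Z$ contains a copy of $\ell^2$.

### 4.1. The IBAP with a nonclosed sum

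Choose a bounded injective operator $B:\Gamma\to Z$ with nonclosed range, and put
$$U_1=\{(h,0):h\in\Gamma\},\qquad U_2=\{(h,Bh):h\in\Gamma\}.$$
These closed subspaces are independent, and their sum $\Gamma\times B(\Gamma)$ is not closed.

Let $u_1=(a,0)$ and $u_2=(b,Bb)$ be prescribed, and put $v=b-a$. If $v=0$, then $u_2$ is a solution. Assume $v\ne0$.

**Step 1: an open map.** Write $h\in\Gamma$ as $cv+h'$, where $h'\in\Gamma$ is independent of $v$. Since $h'$ is symmetric,
$$\mathbb E\big[|v|^{p-1}|h|\big]=\mathbb E\Big[|v|^{p-1}\frac{|cv+h'|+|cv-h'|}2\Big]\ge\max\big\{|c|\,\mathbb E|v|^p,\ \mathbb E|v|^{p-1}\,\mathbb E|h'|\big\}.$$
So the bounded operator $h\mapsto\overline{\varphi(v)}\,h$ from $\Gamma$ to $L^1(\mathcal F)$ is bounded below. Its adjoint
$$\Lambda:L^\infty(\mathcal F)\to\Gamma^*,\qquad\langle\Lambda\rho,h\rangle=\langle\rho\,\varphi(v),h\rangle,$$
is therefore surjective, and hence open.

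**Step 2: choice of a weight.** Put $\chi(t)=\frac12(\varphi(1+t)+\varphi(1-t))$. Take $t_0=0$ and $t_1=1$, and in the complex case also $t_2=1+\mathrm i$. Since $p\neq2$,
$$\chi(t_0)=1,\qquad\chi(t_1)=2^{p-2}\ne1,\qquad\operatorname{Im}\chi(t_2)=\tfrac12\big(5^{(p-2)/2}-1\big)\ne0.$$
The convex hull $\Delta$ of the points $\chi(t_k)$ is thus an interval or triangle with nonempty interior in $\mathbb K$.

By Step 1, the image under $\Lambda$ of the $\Delta$-valued functions has nonempty interior in $\Gamma^*$. Also, $B^*(Z^*)$ is dense in $\Gamma^*$, because $B$ is injective and $\Gamma$ is reflexive. Since $J:Z\to Z^*$ is onto, there are an $\mathcal F$-measurable $\rho:\Omega_1\to\Delta$ and $z\in Z$ with
$$\Lambda\rho=B^*Jz.$$

**Step 3: the solution.** Write $\rho=\sum_k\theta_k\chi(t_k)$ in barycentric coordinates. Using $\tau$, construct a random variable $\zeta$ as follows. Conditionally on $\mathcal F$, choose $k$ with probability $\theta_k$, and set $\zeta=\pm t_k$ with an independent fair sign. Since $\varphi$ is odd and multiplicative,
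$$\mathbb E[\varphi(v\zeta)\mid\mathcal F]=0,\qquad\mathbb E[\varphi(v\zeta-v)\mid\mathcal F]=-\rho\,\varphi(v).$$
Put $x=(a+v\zeta,\ Bb+z)$, which lies in $L^p(\mu)$ because $\zeta$ is bounded. For every $h\in\Gamma$,
$$\langle J(x-u_1),(h,0)\rangle=0,\qquad\langle J(x-u_2),(h,Bh)\rangle=\langle-\Lambda\rho+B^*Jz,h\rangle=0.$$
So $x$ is a solution. This proves (a).

### 4.2. A closed direct sum without the IBAP

The first lemma derives a fixed point equation from the IBAP. The second gives an equation with no nonzero solution.

**Lemma 8.** *Let $Y,Z$ be smooth Banach spaces and $G\subset Y$ a closed subspace. Let $T:G\to Z$ be an isomorphic embedding and $A:Y\to G$ a bounded operator. In $Y\oplus_pZ$, put*
$$U_1=\{(y,TAy):y\in Y\},\qquad U_2=\{(y,TAy+Ty):y\in G\}.$$
*These closed subspaces are independent, and their sum is the closed subspace $Y\times T(G)$. If they have the IBAP, then for every $w\in G$ there is $a\in Y$ with*
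$$Ja=A^*\big(J(a+w)-Ja\big),\tag{4.1}$$
*where $A$ is regarded as an operator on $Y$.*

*Proof.* Independence follows from the injectivity of $T$. The sum contains $\{0\}\times T(G)$, hence also $Y\times\{0\}$, so it equals $Y\times T(G)$.

Write $(w,0)=u_1-u_2$ with $u_i\in U_i$, and let $x$ be a solution for $(u_1,u_2)$. Put $x-u_1=(a,b)$, so that $x-u_2=(a+w,b)$. By (J1),
$$\langle Ja,y\rangle+\langle Jb,TAy\rangle=0\qquad(y\in Y),$$
$$\langle J(a+w),y\rangle+\langle Jb,TAy+Ty\rangle=0\qquad(y\in G).$$
Subtraction gives $-\langle Jb,Ty\rangle=\langle J(a+w)-Ja,y\rangle$ for $y\in G$. Apply this with $Ay$ in place of $y$, and substitute in the first equation to get (4.1). ∎

Define $S:H\to H$ and $e\in H$ by $(Sf)(s)=sf(s)$ and $e(s)=1-s$. Put $\lambda=1$ if $p>2$, and $\lambda=-2$ if $p<2$.

**Lemma 9.** *Suppose that $\alpha,\beta:(0,\infty)\to\mathbb R$ satisfy*
$$0<\beta(r)\le C(1+r),\qquad\lim_{r\downarrow0}\frac{\alpha(r)+1}{r^{q-2}}\in(0,\infty).\tag{4.2}$$
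*Then, for all sufficiently small $\varepsilon>0$, no nonzero $f\in H$ satisfies*
$$f=\lambda\alpha(\|f\|)\,Sf+\varepsilon\beta(\|f\|)\,e.\tag{4.3}$$

*Proof.* As $r\downarrow0$, we have $\alpha(r)\to+\infty$ if $p>2$, and $\alpha(r)\to-1$ if $p<2$. In both cases there is $r_0>0$ such that $\lambda\alpha(r)>1$ for $0<r<r_0$. Let $2C\varepsilon<\min\{1,r_0\}$.

Suppose that $f\ne0$ satisfies (4.3). Put $r=\|f\|$ and $t=\lambda\alpha(r)$. Then
$$f(s)=\varepsilon\beta(r)\,\frac{1-s}{1-ts}\quad\text{a.e.}$$
If $t>1$, this function has a pole at $1/t\in(0,1)$ and is not square integrable. So $t\le1$, and hence $|f|\le\varepsilon\beta(r)$. This gives $r\le C\varepsilon(1+r)$, so $r\le2C\varepsilon<r_0$. But then $t>1$, a contradiction. ∎

We now apply these lemmas in $L^p(\mu)$. Define
$$\sigma(t)=\varphi(1+\psi(t))-t,\qquad\beta(r)=\mathbb E\,\sigma(r\xi),\qquad\alpha(r)=r^{-1}\,\mathbb E\big[\sigma(r\xi)\bar\xi\,\big].$$

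**Verification of (4.2).** The functions $\alpha$ and $\beta$ are real, because $\sigma(\bar t)=\overline{\sigma(t)}$ and $\bar\xi$ has the same law as $\xi$. Strict monotonicity of $\varphi$ gives $\operatorname{Re}\sigma>0$. Since $(p-1)(q-1)=1$, we have $|\sigma(t)|\le C(1+|t|)$. This proves the condition on $\beta$.

Next,
$$\frac{\alpha(r)+1}{r^{q-2}}=\operatorname{Re}\mathbb E\Big[\frac{\varphi(1+r^{q-1}\psi(\xi))-1}{r^{q-1}}\,\bar\xi\,\Big].$$
The derivative of $\varphi$ at $1$ is $t\mapsto t+(p-2)\operatorname{Re}t$, and $|\varphi(1+t)-1|\le C'(|t|+|t|^p)$ for all $t$. By dominated convergence, the limit as $r\downarrow0$ is
$$\mathbb E\Big[|\xi|^{q-2}\big((p-1)(\operatorname{Re}\xi)^2+(\operatorname{Im}\xi)^2\big)\Big]\in(0,\infty).$$
Thus (4.2) holds. Fix $\varepsilon$ as in Lemma 9.

**The operator $A$.** For $g$ in $L^p(\Omega_1)$ or $L^q(\Omega_1)$, define $W^*g\in H$ by $(W^*g\mid f)=\mathbb E[g\overline{Wf}]$. By Hölder's inequality, $W^*$ is bounded on both spaces.

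Let $G=\mathbb K\mathbf1+\Gamma$. This closed subspace of $Y$ is isomorphic to $\ell^2$, so there is an isomorphic embedding $T:G\to Z$. Define $A:Y\to G$ by
$$Ay=\lambda WSW^*y+\varepsilon\,(W^*y\mid e)\,\mathbf1.$$
Its adjoint is
$$A^*g=W\big(\lambda SW^*g+\varepsilon\,(\mathbb Eg)\,e\big).$$

**Failure of the IBAP.** Suppose that the pair in Lemma 8 has the IBAP. Take $w=\mathbf1$ and put $h=Ja$. Then (4.1) reads
$$h=A^*\sigma(h).$$
In particular, $h=Wf$ for some $f\in H$. We have $f\ne0$, because $\sigma(0)=1$ and $A^*\mathbf1=\varepsilon We\ne0$.

Put $r=\|f\|$. Since $h$ has the law of $r\xi$,
$$\mathbb E\sigma(h)=\beta(r),\qquad(W^*\sigma(h)\mid f)=\alpha(r)r^2.$$
If $g\in H$ is orthogonal to $f$, then $Wg$ is centred and independent of $h$, so $(W^*\sigma(h)\mid g)=0$. Hence $W^*\sigma(h)=\alpha(r)f$. As $W$ is injective, the equation $h=A^*\sigma(h)$ becomes (4.3), contradicting Lemma 9. This proves (b).

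### 4.3. Complementary pairs

In Lemma 8, the choice $Z=G=Y$ and $T=I$ gives a complementary pair in $Y\oplus_pY$. For $Y=L^p[0,1]$, this space is isometric to $L^p[0,1]$. The operator $A$ of §4.2 then yields a complementary pair without the IBAP.

Finally, let $Y=\mathbb K\oplus_2H$, which is isometric to $\ell^2$. Here $Jy=\|y\|^{p-2}y$. Put
$$\beta(r)=(1+r^{2q-2})^{(p-2)/2},\qquad\alpha(r)=r^{q-2}\beta(r)-1.$$
These satisfy (4.2), since $(q-1)(p-2)<1$ and $\beta(r)\to1$ as $r\downarrow0$. Fix $\varepsilon$ as in Lemma 9, let $w=(1,0)$, and define $A$ by
$$A^*(c,g)=(0,\ \lambda Sg+\varepsilon ce).$$

If $a$ satisfies (4.1), then $Ja=(0,f)$ for some $f$, and $f\ne0$ because $A^*w\ne0$. With $r=\|f\|$, we have $a=(0,r^{q-2}f)$ and
$$J(a+w)-Ja=\big(\beta(r),\ \alpha(r)f\big).$$
So $f$ satisfies (4.3), which is impossible. Hence $\ell^2\oplus_p\ell^2$ contains a complementary pair without the IBAP. This completes the proof of Theorem 2. ∎

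## References

1. H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, *Proc. Amer. Math. Soc.* 88 (1983), 486–490.
2. F. E. Browder, Fixed point theorems for nonlinear semicontractive mappings in Banach spaces, *Arch. Rational Mech. Anal.* 21 (1966), 259–269.
3. I. Cioranescu, *Geometry of Banach Spaces, Duality Mappings and Nonlinear Problems*, Kluwer, 1990.
4. P. L. Combettes and N. N. Reyes, Functions with prescribed best linear approximations, *J. Approx. Theory* 162 (2010), 1095–1116; arXiv:0905.3520.
5. I. Feshchenko, On the closedness of the sum of $n$ subspaces of a Hilbert space, arXiv:1201.3026 (2012).
6. I. Feshchenko, On the inverse best approximation property of systems of subspaces of a Hilbert space, arXiv:2002.01959 (2020).
7. S. Kakutani, Topological properties of the unit sphere of a Hilbert space, *Proc. Imp. Acad. Tokyo* 19 (1943), 269–271.
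8. N. J. Kalton and D. Werner, Property (M), M-ideals, and almost isometric structure of Banach spaces, *J. Reine Angew. Math.* 461 (1995), 137–178.
9. Z. Opial, Weak convergence of the sequence of successive approximations for nonexpansive mappings, *Bull. Amer. Math. Soc.* 73 (1967), 591–597.
10. M. A. D. Roble, Exact and approximate solvability of systems involving proximity operators in Hilbert spaces, arXiv:2607.28343 (2026).
11. H.-K. Xu, Inequalities in Banach spaces with applications, *Nonlinear Anal.* 16 (1991), 1127–1138.
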